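\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{\textsc{Discovery, Surprise, and Equilibrium\\ in Games with Unawareness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Schipper (2021) says that rationalizable discovery can always end in a game that has a self-confirming equilibrium in extensive-form rationalizable conjectures. As stated, it is false. In a game with three players, two trees, and observed terminal nodes, the only rationalizable play refutes a player's belief without raising anybody's awareness. We prove a corrected theorem, which gives the original conclusion whenever the properties that the original argument relies on do hold. The proof is short: apply Nash's theorem to a perturbed agent form and take a limit. It needs neither Kuhn's theorem nor a prior existence result for rationalizable strategies.
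\bigskip

\noindent \textbf{JEL-Classifications: } C72, D83.
\end{abstract}

\section{Introduction}

Once players have stopped discovering new actions, can they settle into an equilibrium? Schipper (2021, Theorem 1) answers that they can.\footnote{References to that paper are to the version of September 2021, arXiv:2109.05145.}

\begin{quote}
\textbf{Claim.} Starting from any extensive-form game with unawareness, some rationalizable discovery process arrives at a self-confirming game that has a self-confirming equilibrium in extensive-form rationalizable conjectures.
\end{quote}

Our aim is a simple proof of this result. It cannot be proved at full strength, because Example 1 below refutes it. The original argument identifies the play that a player predicts in her own tree with the play that takes place. The two can differ even when nothing is discovered, since an opponent may take a familiar action for a reason of which she is unaware.

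Theorem~\ref{main} is the corrected statement. It departs from the Claim in three ways, and for each we give an example showing that a change is necessary.
\begin{enumerate}
\item Beliefs are confirmed at the terminal information sets that the equilibrium reaches in the player's own tree. Others may occur (Example 1).
\item Awareness is constant along each equilibrium play, but two plays may carry incomparable awareness (Example 2).
\item The discovery process is assumed to be well defined. This does not follow from the axioms (Example 3).
\end{enumerate}
The last two qualifications disappear when the trees are totally ordered and every information set contains a copy of the true node. Corollary~\ref{full} gives conditions under which the whole Claim holds.

The proof is also simpler than the original one. That argument imports the existence of rationalizable strategies, solves the game restricted to them, argues that the restriction can be lifted, and passes to behavior strategies by a version of Kuhn's theorem for games with unawareness. We give each information set an agent, and let the agent put a small extra weight on every profile of the opponents: the earlier a profile is eliminated, the smaller its weight. An equilibrium among the agents is already a behavior strategy profile, and a short induction shows that it is rationalizable in the limit. The only game-theoretic result we import is that every finite strategic game has an equilibrium in mixed strategies (Nash, 1951).

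Section~\ref{example} presents the counterexample. Section~\ref{model} recalls the model, and Section~\ref{results} states the results. Section~\ref{discussion} gives the other two examples and discusses the literature. The remaining proofs are in the appendix.

\section{A Simple Illustrating Example\label{example}}

The terms used here are those of Schipper (2021) and are recalled in the next two sections.
\medskip

\noindent \textbf{Example 1 } Player 1 chooses $In$ or $Out$. Simultaneously, player 2 bets on this choice by playing $in$ or $out$. If his bet is wrong, player 3 is told only this, and places her own bet, $b_{In}$ or $b_{Out}$. After $(In,in)$, player 3 accommodates ($a$) or fights ($f$). After $(Out,out)$ the game ends. This is the tree $\bar T$. The payoffs are
\[
\begin{array}{ll@{\qquad\qquad}ll}
(In,in,a) & (1,1,0) & (In,in,f) & (-1,1,1)\\
(In,out,b_{In}) & (1,0,1) & (In,out,b_{Out}) & (1,0,0)\\
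(Out,in,b_{In}) & (0,0,0) & (Out,in,b_{Out}) & (0,0,1)\\
(Out,out) & (0,1,0). & &
\end{array}
\]
The only other tree, $T$, omits $f$. At each node of $T$, an active player's information set is that node alone, except for player 3's set $g=\{(In,out),(Out,in)\}$. At each node of $\bar T$, player 1's information set is that node alone. The same holds for players 2 and 3 from $(In,in)$ onwards, where they become aware of $f$. Elsewhere in $\bar T$ they have the same information sets as at the corresponding nodes of $T$. All axioms of Section~\ref{model} hold, and every player observes the terminal node.

\emph{Rationalizability.} In the first round, player 1 must play $In$ in $T$, and player 3 must play $f$ in $\bar T$. Both bets of player 2 survive. In the second round, player 2, who reasons in $T$, must play $in$. The survivors of the first round reach $g$, but only at $(In,out)$, so player 3 must play $b_{In}$. In the third round, player 1 expects $in$ and $f$ in $\bar T$, and so must play $Out$ there. This leaves a single profile $s$, whose actual play is $(Out,in,b_{In})$.

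\emph{Discovery.} Along this play, player 1 is aware of $\bar T$ and the others are aware of $T$. No information set changes. Hence every rationalizable discovery process stays in this game forever.

\emph{Equilibrium.} A self-confirming equilibrium in extensive-form rationalizable conjectures would have to be $s$. Player 2's information set at the root lies in $T$ and occurs with $s$. So does player 3's terminal information set at $(Out,in,b_{In})$, which $g$ precedes. By condition (ii) of Definition~\ref{sce}, player 3 is then certain at $g$ that player 2 plays $in$. Given that $g$ is reached, she is at $(Out,in)$, where $b_{Out}$ pays $1$ and $b_{In}$ pays $0$. This violates condition (i).

\begin{prop}\label{false} The Claim is false.
\end{prop}

The step that fails in the original proof is the equation $U_i^{T^i}(\sigma)=U_i^{\bar T}(\sigma)$ between the expected payoffs of a rationalizable profile in player $i$'s tree and in $\bar T$. Under $s$, player 2 earns $1$ in $T$ and $0$ in $\bar T$.

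\section{Extensive-Form Games with Unawareness\label{model}}

The model is due to Heifetz, Meier, and Schipper (2013) and Schipper (2021). There is a finite game tree $\bar T$, possibly with simultaneous moves, for a finite set of players $I$ and nature, $0$. Every $i\in I$ counts as active at each terminal node $z$ and receives $u_i(z)$ there. A subtree is obtained by choosing a root and keeping, at each retained decision node, a nonempty subset of each active player's actions. We are given a join-semilattice $\mathbf T$ of subtrees, ordered by inclusion $\preceq$, with top $\bar T$. Within a tree, a player's action sets $A^i_n$ and $A^i_m$ are equal or disjoint. The copies $n_T$ of a node $n$ in different trees $T$ are distinct objects.

At each node $n$ where $i\in I$ is active, she has a nonempty information set $h_i(n)$. Her \emph{record} $E_i(n)$ is the set of pairs $(h_i(p),a)$ such that she takes action $a$ at a node $p$ on the way to $n$ in the tree of $n$. The axioms are:
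\begin{itemize}\setlength{\itemsep}{0pt}
\item[U0] The set $h=h_i(n)$ lies in a single tree $T_h$, which is weakly below the tree of $n$.
\item[U1] If $T_h$ has a copy of $n$, this copy belongs to $h$.
\item[I2] $h_i(m)=h_i(n)$ for all $m\in h_i(n)$.
\item[I3] If $m\in h_i(n)\subseteq T$, then $i$'s information sets at nodes following $m$ lie in $T$.
\item[I4] $A^i_m\subseteq A^i_n$ for all $m\in h_i(n)$.
\item[I5] Decision nodes of one tree with the same actions for $i$ have the same information set.
\item[I6] $E_i(n)\subseteq E_i(m)$ for all $m\in h_i(n)$.
\item[I7] For terminal $z$, all nodes of $h_i(z)$ are terminal and pay $u_i(z)$ to $i$.
\item[U4] If $n\in T''$, $h_i(n)\subseteq T$, and $T\preceq T'\preceq T''$, then $h_i(n_{T'})=h_i(n)$.
\item[U5] If $h_i(n)\subseteq T'$ and $T\preceq T'$, then $h_i(n_T)$ is the set of copies in $T$ of nodes of $h_i(n)$.
\end{itemize}
The last two apply whenever the copy of $n$ exists. An information set $h$ \emph{precedes} $h'$ if each node of $h'$ follows a node of $h$ in the same tree. The \emph{$T$-partial game} consists of $T$ and the trees to which information sets lead from $T$ in finitely many steps.

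\subsection{Strategies}

A pure strategy $s_i\in S_i$ picks an action at each of $i$'s decision information sets. She plays $s_i(h_i(n))$ at $n$. Nature picks an action at each of its nodes and is included among the opponents $-i$. A behavior strategy $\pi_i$ randomizes these choices independently. We identify it with the resulting product distribution on $S_i$.

A profile $s$ determines a path in every tree. It \emph{reaches} the nodes on these paths and the information sets that contain them. A strategy $s_i$, or a profile $t\in S_{-i}$, reaches $h$ if some completion of it does. Write $S_{-i}(h)$ for the set of $t$ that reach $h$. The \emph{play} of $s$ is its path in $\bar T$. The information sets $h_i(n)$ at nodes $n$ of the play \emph{occur} with $s$.\footnote{This is how the term is used in Schipper (2021, Sections 4 and 5.3). If the information sets at all copies of these nodes were counted too, condition (0) below would fail even for a fully aware player. Example 1 is a counterexample under either reading.} For behavior strategies, both notions mean ``with positive probability''. A mixed strategy is \emph{equivalent} to $\pi_i$ if, against every $t\in S_{-i}$, the two reach every node with the same probability.

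\subsection{Belief Systems}

A belief system $\beta_i$ assigns to each information set $h$ of $i$ a distribution over opponents' pure profiles in the $T_h$-partial game that reach $h$. If $h$ precedes $h'$, then $\beta_i(h')$ is obtained by conditioning $\beta_i(h)$ whenever possible. Information sets that no profile reaches admit no belief and are disregarded. A strategy is \emph{rational} at a decision information set $h$ if it does not reach $h$, or if no change at $h$ and its successors raises the expected payoff in $T_h$, given $\beta_i(h)$ and given that $h$ is reached. The same definitions apply to behavior strategies and to belief systems $\mu_i$ over opponents' behavior strategies.

Let $B_i^1$ be the set of all belief systems $\beta_i$. Let $R_i^k$ be the set of pure strategies that are rational everywhere for some $\beta_i\in B_i^k$, and put $R_0^k=S_0$. Let $B_i^{k+1}$ consist of those $\beta_i\in B_i^k$ for which $\beta_i(h)$ is concentrated on restrictions of profiles in $R^k_{-i}$ whenever $R^k_{-i}$ meets $S_{-i}(h)$. The sets $R_i^k$ decrease in $k$. Their intersection $R_i^\infty$ is the set of \emph{(extensive-form) rationalizable} strategies.

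\subsection{Self-Confirming Equilibrium}

\begin{defin}\label{sce} A behavior strategy profile $\pi$ is a self-confirming equilibrium if each $i\in I$ has a belief system $\mu_i$ such that:
\begin{itemize}
\item[(0)] All information sets of $i$ that occur with $\pi$ lie in one tree.
\item[(i)] $\pi_i$ is rational at each decision information set that occurs with $\pi$.
\item[(ii)] For each terminal information set $h$ of $i$ that occurs with $\pi$, the belief $\mu_i(h)$ is concentrated on profiles that agree with $\pi_{-i}$ at the opponents' occurring information sets in the $T_h$-partial game, and $\mu_i(h')=\mu_i(h)$ whenever $h'$ precedes $h$.
\end{itemize}
A profile $\pi$ is in extensive-form rationalizable conjectures if, for each $i$, every mixed strategy equivalent to $\pi_i$ is supported on $R_i^\infty$.
\end{defin}

In (ii) one might also demand agreement along the copy of the play in $T_h$. None of our results or examples depends on this choice.

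\section{Discovery Processes and Equilibrium\label{results}}

Given a profile $s$, let $T_s^i$ be the join of the trees containing $i$'s information sets that occur with $s$. The \emph{discovered version} of the game is obtained as follows. Whenever $n\in\bar T$, $h_i(n)\subseteq T'\preceq T^i_s$, and $T''\succeq T'$ is comparable with $T_s^i$, the information set at $n_{T''}$ becomes
\begin{equation}\label{update}
h_i'(n_{T''})=\{m\in U: h_i(m)=h_i(n)\},\qquad U=\min\{T'',T_s^i\}.
\end{equation}
Everything else is unchanged.

\subsection{Rationalizable Discovery Processes}

A \emph{rationalizable discovery process} assigns to every game a distribution over $R_i^\infty$ for each player and for nature. In each period a profile is drawn, and the game is replaced by its discovered version. An absorbing state is a \emph{self-confirming game}.

For this to make sense from an initial game $\Gamma^0$, every version obtained from $\Gamma^0$ by successive rationalizable plays must satisfy the axioms. We then say that \emph{discovery is well defined from $\Gamma^0$}. Call a game \emph{nested} if $\mathbf T$ is totally ordered and $h_i(n)$ contains a copy of $n$ for all $n\in\bar T$ and all active $i\in I$. The latter requirement is the Nondelusion axiom of Foo and Schipper (2026), imposed on $\bar T$. Example 1 is nested.

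\begin{prop}\label{nested} Every discovered version of a nested game satisfies the axioms and is nested.
\end{prop}

\subsection{Equilibrium}

The existence argument is contained in the next result, which holds in every game and does not involve discovery.

\begin{prop}\label{existence} Every extensive-form game with unawareness has a profile $\pi$ in extensive-form rationalizable conjectures, with nature mixing uniformly, and belief systems $\mu_i$ such that for each $i\in I$:
\begin{itemize}
\item[(a)] $\pi_i$ is rational at every decision information set;
\item[(b)] if $\pi_{-i}$ reaches $h$, then $\mu_i(h)$ is the point mass on $\pi_{-i}$, restricted to the $T_h$-partial game.
\end{itemize}
In particular, each $R_i^\infty$ is nonempty.
\end{prop}

\begin{theo}\label{main} Let discovery be well defined from an extensive-form game with unawareness $\Gamma^0$. Then some rationalizable discovery process leads from $\Gamma^0$, with probability one, to a self-confirming game $\Gamma^*$. This game has a profile $\pi$ in extensive-form rationalizable conjectures, and belief systems, with which every player satisfies condition (i) of Definition~\ref{sce} and the following:
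\begin{itemize}
\item[(0$'$)] Along each play of $\pi$, her information sets lie in one tree. The trees belonging to two plays are equal or incomparable.
\item[(ii$'$)] The requirement in (ii) holds for each of her terminal information sets that $\pi$ reaches.
\end{itemize}
If $\Gamma^0$ is nested, then discovery is always well defined and (0) holds.
\end{theo}

\begin{cor}\label{full} The profile $\pi$ is a self-confirming equilibrium in extensive-form rationalizable conjectures, so that the Claim holds for $\Gamma^0$, in each of the following cases.
\begin{itemize}
\item[(a)] For each $i$, one tree $T^i$ contains all her information sets that occur with rationalizable profiles of $\Gamma^*$, and each such profile leads in $T^i$ to the copy of its terminal node in $\bar T$.
\item[(b)] $\Gamma^0$ is nested, and at each terminal node of $\bar T$ all players' information sets lie in the same tree.
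\end{itemize}
\end{cor}

Case (a) spells out what the original proof takes for granted about $\Gamma^*$. In case (b), awareness may differ among players before and during play, but is shared at its end.

\section{Discussion\label{discussion}}

\subsection{Incomparable Awareness}

\noindent\textbf{Example 2 } Condition (0$'$) cannot be replaced by (0) in the Claim, even for games in which no play changes anything. Let players 1 and 2 play matching pennies while player 3 watches. Besides $\bar T$ there are two trees, $T^L$ and $T^R$, each keeping one action of player 1. Every information set is the node itself, except that player 3's information set at a terminal node of $\bar T$ is its copy in $T^L$ or $T^R$. These trees are incomparable, so (\ref{update}) never changes the game. Conditions (i) and (ii) force player 1 to mix, and then (0) fails for player 3.
\medskip

\noindent\textbf{Example 3 } Discovery need not be well defined, contrary to Schipper (2021, Proposition 1). A fully aware player 1 chooses among $o,x,y$ and likes $x$ best. Simultaneously, player 2 takes his only action. The trees $T^o,T^x,T^y,\bar T$ keep the actions $\{o\},\{o,x\},\{o,y\},\{o,x,y\}$, respectively. Player 2's information set at any node is its copy in the smallest tree that has one. After $x$ is played, his information set at the root of $\bar T$ moves to $T^x$, while the one after $y$ stays in $T^y$. By I6, his information set at the root of $T^y$ would have to lie in $T^x$, which contradicts U0.

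\subsection{Related Literature}

The closest work is Schipper (2021) and its conference version, Schipper (2017). The definitions, the use of a full-support process, and the argument that growing awareness forces absorption are his. Extensive-form rationalizability goes back to Pearce (1984) and Battigalli (1997). Heifetz, Meier, and Schipper (2013) extend it to unawareness and prove its nonemptiness, which here is a by-product. Foo and Schipper (2026) prove Kuhn's theorem under unawareness and show that it requires strengthening U1 to Nondelusion. That strengthening does not rescue the Claim, since all three examples satisfy it. Proposition~\ref{existence} does not need it.

Halpern and R\^ego (2014) and R\^ego and Halpern (2012) obtain equilibria under unawareness from auxiliary standard games. Sasaki (2017) observes that, in static games, playing such an equilibrium can falsify a player's belief. Example 1 shows that this difficulty can outlast rationalizable discovery. We know of no earlier counterexample to the Claim.

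The tools in the proof of Proposition~\ref{existence} are classical. The perturbed agent form is from Selten (1975), and limits of conditional beliefs are from Kreps and Wilson (1982). Perturbing only the opponents' behavior follows van Damme (1984). Ranking deviations by their degree of rationality is the idea behind Reny's (1992) explicable equilibrium and Battigalli's (1996) best rationalization principle.

\appendix

\section{Proofs}

\subsection*{Proof of Proposition~\ref{nested}}

Fix $i$, let $n,m,p,q$ denote her nodes in $\bar T$, and regard trees as subsets of $\bar T$. Let $[n]=\{m:h_i(m)=h_i(n)\}$, and let $\alpha(n)$ be the tree containing $h_i(n)$. Then $\alpha$ is constant on each cell $[n]$, we have $[n]\subseteq\alpha(n)$, and by I6 and U0, $\alpha$ weakly increases along paths. We claim that
\begin{equation}\label{form}
h_i(n_T)\text{ is the copy of }[n]\cap T\text{ in the tree }\min\{T,\alpha(n)\}.
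\end{equation}
By U4 and U5 it suffices to take $T=\bar T$. Nestedness puts the copy of $[n]$ inside $h_i(n)$. Conversely, let $h_i(n)$ contain a copy of $m$. If $\alpha(m)\preceq\alpha(n)$, then I2 and U4 give $m\in[n]$. Otherwise I2 and U5 put a copy of $n$ in $h_i(m)$, and we exchange the roles of $m$ and $n$.

By (\ref{update}), the discovered version is given by (\ref{form}) with the same cells and with $\alpha'=\max\{\alpha,T_s^i\}$ in place of $\alpha$. The function $\alpha'$ inherits the three properties of $\alpha$. Nestedness, U0, U1, I2, I3, U4, and U5 can now be read off (\ref{form}). Axioms I5 and I7 concern only the cells. For the other two, let $m_U\in h_i'(n_T)$, where $U=\min\{T,\alpha'(n)\}$.

I4: If $m_U$ and $n_U$ are decision nodes, they share an action, because their old information sets coincide. Hence $A^i_{m_U}=A^i_{n_U}\subseteq A^i_{n_T}$.

I6: Let $i$ take $a$ at $p_T$ on the way to $n_T$. The old set $h_i(n_T)$ also contains a copy of $m$, in a tree weakly below $U$. So by the old I6 she takes $a$ at some $q\in[p]\cap U$ on the way to $m$. Since $\alpha'(q)=\alpha'(p)\preceq\alpha'(n)$, formula (\ref{form}) gives $h_i'(q_U)=h_i'(p_T)$. \hfill$\Box$

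\subsection*{Proof of Proposition~\ref{existence}}

We first record the usual consequences of perfect recall. By I2 and I6, all nodes of an information set $h$ of $i$ have the same record $E_i(h)$. No path has the same information set at two nodes, since otherwise, by I6 and U1, each node of that set would follow another. So each $t\in S_{-i}(h)$ determines a unique node $n(h,t)\in h$, which $(s_i,t)$ reaches for every $s_i$ that reaches $h$. By I3 and U1, each later node of $i$ belongs to its own information set.

For a decision information set $h$, let $v_h(s_i,t)$ be $i$'s payoff when $(s_i,t)$ is played in $T_h$ from $n(h,t)$ onwards. Put $v_h(s_i,t)=0$ if $t\notin S_{-i}(h)$. Let $N(h,a)$ consist of her decision information sets in $T_h$ with record $E_i(h)\cup\{(h,a)\}$. A profile $t$ reaches $h'\in N(h,a)$ exactly when it reaches $h$ and leads, after $a$, to her next move being at $h'$. Therefore
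\begin{equation}\label{recursion}
v_h(s_i,t)=c_{h,a}(t)+\sum_{h'\in N(h,a)}v_{h'}(s_i,t)\qquad\text{for }a=s_i(h).
\end{equation}
Here $c_{h,a}(t)$ is her payoff if $t$ reaches $h$ and she does not move again after $a$, and is zero otherwise.

\medskip\noindent\emph{Step 1: The perturbed agent form.} For $t\in S_{-i}$, let $r_i(t)=1+\sum_{k:\,t\notin R^k_{-i}}2^{-k}$. Since the sets $R^k_{-i}$ decrease,
\begin{equation}\label{rank}
t'\in R^k_{-i}\text{ and }t\notin R^k_{-i}\quad\Longrightarrow\quad r_i(t')<r_i(t).
\end{equation}
Fix $\varepsilon\in(0,1)$ and let nature mix uniformly. Consider the finite game with one agent for each $i\in I$ and each decision information set $h$ of $i$. This agent chooses the action at $h$ and receives
\[
v_h(s_i,s_{-i})+\sum_{t\in S_{-i}}\varepsilon^{r_i(t)}\,v_h(s_i,t).
\]
By Nash's theorem the game has a mixed equilibrium, which is a behavior strategy profile $\pi^\varepsilon$. Let $X_i\subseteq S_i$ be the support of $\pi_i^\varepsilon$, a product set, and put
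\[
w_i^\varepsilon(t)=\pi^\varepsilon_{-i}(t)+\varepsilon^{r_i(t)},\qquad V_h(s_i)=\sum_t w_i^\varepsilon(t)\,v_h(s_i,t).
\]

We show by backward induction that \emph{every $x\in X_i$ maximizes every $V_h$ over $S_i$.} Suppose this is known for the successors of $h$. By (\ref{recursion}), the expected payoff of the agent at $h$ from action $a$ is then
\[
\sum_t w_i^\varepsilon(t)\,c_{h,a}(t)+\sum_{h'\in N(h,a)}\max V_{h'}.
\]
This number bounds $V_h(s_i)$ from above whenever $s_i(h)=a$, and it equals $V_h(x)$ for $a=x(h)$. As $x(h)$ is a best reply, $x$ maximizes $V_h$.

\medskip\noindent\emph{Step 2: The limit is rationalizable.} Let $\varepsilon\to0$ along a sequence on which the sets $X_i$ are constant, $\pi^\varepsilon$ converges to some $\pi$, and the normalized restriction of $w_i^\varepsilon$ to each nonempty $S_{-i}(h)$ converges. Let $\beta_i(h)$ be the marginal of this last limit on the $T_h$-partial game. If $h$ precedes $h'$, then $S_{-i}(h')\subseteq S_{-i}(h)$, and conditioning on an event of positive limit probability commutes with the limit. So $\beta_i$ is a belief system. Normalizing $V_h$ and passing to the limit shows that each $x\in X_i$ maximizes the expected value of $v_h$ under $\beta_i(h)$, for every $h$.

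Suppose $\beta_j\in B_j^k$ for all $j\in I$, as is the case for $k=1$. Then $X_j\subseteq R_j^k$ for all $j$. So for $t\notin R^k_{-i}$ and $t'\in R^k_{-i}$ we have $\pi^\varepsilon_{-i}(t)=0$, and by (\ref{rank}),
\[
w_i^\varepsilon(t)/w_i^\varepsilon(t')\le\varepsilon^{r_i(t)-r_i(t')}\longrightarrow0.
\]
Thus the limit belief at $h$ is concentrated on $R^k_{-i}$ whenever this set meets $S_{-i}(h)$. That is, $\beta_i\in B_i^{k+1}$. By induction, $\beta_i\in B_i^k$ for all $k$, and $X_i\subseteq R_i^\infty$. Note that $\pi_i$ is supported on $X_i$.

Now let $s_i$ be in the support of any mixed strategy equivalent to $\pi_i$. If $(s_i,t)$ reaches a decision information set $h$, it also reaches a node just after the action $s_i(h)$. By equivalence, so does $(\pi_i,t)$, and hence $\pi_i$ gives this action positive probability. Therefore $s_i$ agrees with some $x\in X_i$ at all information sets that $s_i$ reaches. At each such $h$ we have $v_h(s_i,\cdot)=v_h(x,\cdot)$. So $s_i$ is rational everywhere with $\beta_i$, and $s_i\in R_i^\infty$.

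\medskip\noindent\emph{Step 3: Beliefs.} If $\pi_{-i}$ reaches $h$, define $\mu_i(h)$ as in (b). Otherwise let $\mu_i(h)=\beta_i(h)$, reading pure strategies as behavior strategies. This is a belief system: along successive information sets, the point mass is kept until conditioning becomes impossible, and $\beta_i$ is used from then on.

If $\pi_{-i}$ reaches $h$, then $\beta_i(h)$ is the marginal of $\pi_{-i}$ conditioned on $S_{-i}(h)$, because $w_i^\varepsilon\to\pi_{-i}$. So $\mu_i$ and $\beta_i$ yield the same expected payoffs at every decision information set. There the payoff of a behavior strategy is an average of payoffs of pure strategies, and $\pi_i$ averages only over maximizers. This proves (a). \hfill$\Box$

\subsection*{Proof of Theorem~\ref{main}}

In each game, draw strategies uniformly from the sets $R_i^\infty$, which are nonempty by Proposition~\ref{existence}. In (\ref{update}), the old information set at $n_{T''}$ is $h_i(n)\subseteq T'$ by U4, and $U\succeq T'$. If $U=T'$, the new set equals the old one by U1 and I2. So an information set can change only by moving to a strictly larger tree, and the game can change only finitely often. A game that is not absorbing is eventually left with probability one. Hence the process reaches an absorbing game $\Gamma^*$.

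Take $\pi$ and $\mu_i$ from Proposition~\ref{existence} for $\Gamma^*$. Part (a) gives (i). Part (b) gives (ii$'$), since a profile that reaches $h$ also reaches the information sets preceding $h$.

Each $s$ in the support of $\pi$ is rationalizable and so leaves $\Gamma^*$ unchanged. By (\ref{update}) with $T''=\bar T$, if $n\in\bar T$ and $h_i(n)$ lies in a tree weakly below $T_s^i$, then it lies in $T_s^i$. Thus the information sets that occur with $s$ lie in $T_s^i$, and none that occurs with another profile lies strictly below $T_s^i$. This is (0$'$). The statement on nested games follows from Proposition~\ref{nested}, since no two of their trees are incomparable. \hfill$\Box$

\subsection*{Proof of Corollary~\ref{full}}

Condition (0) holds in both cases. By (ii$'$), it remains to show that $\pi$ reaches $h_i(z)$ whenever $z\in\bar T$ ends a play of $\pi$. In case (a), $\pi$ reaches $z_{T^i}$, which belongs to $h_i(z)$ by U1.

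In case (b), $T_s^i$ is the tree of $i$'s information set at the end of the play, so it does not depend on $i$. The rule $\alpha'=\max\{\alpha,T^i_s\}$ therefore preserves the hypothesis. In $\Gamma^*$, all players' information sets along the play to $z$ then lie in one tree $T$, and $z_T\in h_i(z)$. By U4, the players have the same information sets on the path to $z_T$ as at the corresponding nodes of the play, and so they take the same mixed actions. Nature gives every move positive probability. Hence $\pi$ reaches $z_T$. \hfill$\Box$

\end{document}
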